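\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\vp{\varepsilon}
\def\dgr{\mathrm{d}^\dagger_{\mathrm{gr}}}
\def\dw{\mathrm{d}^\dagger_{w}}
\def\Dgr{D_{\mathrm{gr}}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}

\title{Universality and strong disorder for dual distances in $3/2$-stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kammerer proved that the distances from the boundary of a $3/2$-stable map to its large faces converge to a distance on the $\mathrm{CLE}_4$ when the dual edges have unit or exponential lengths. We extend this theorem to i.i.d.\ lengths whose quantile function $F^{-1}$ is doubling at zero, with no moment assumption. For a map of perimeter $2\ell$ the scale is $F^{-1}(1/\log\ell)\log\ell$, and the distance between any two large faces is asymptotically a deterministic multiple of their dual graph distance. We also allow slowly varying corrections to the partition function, which covers the gaskets of all critical rigid $O(2)$ models. The extension to every length distribution is false: for $F(t)=(\log 1/t)^{-\beta}$, the limit theorem holds if and only if $\beta>1$.
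\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Give i.i.d.\ lengths to the dual edges of a $3/2$-stable map of perimeter $2\ell$. Theorem 1.3 of \cite{Kam} describes the distances from the boundary to the large faces in two cases. They are of order $\log\ell$ for unit lengths and of order $1$ for exponential lengths. In both cases the limit is the same function of a $\mathrm{CLE}_4$ drawn on a critical Liouville quantum gravity disk.

Each of these two results uses a peeling algorithm tailored to its length distribution, and the two scales show that no fixed time constant relates them. We ask which distributions lead to this limit, and at which scale. The answer is governed by the behaviour of the distribution near zero, and it exhibits a phase transition.

\subsection{Background}\label{background}
Let $\mathbf q=(q_k)_{k\ge1}$ be a sequence of non-negative numbers. The weight of a rooted bipartite planar map is the product of $q_{\deg(f)/2}$ over its faces other than the root face $f_r$. Let $W^{(\ell)}$ be the total weight of the maps with $\deg(f_r)=2\ell$, and let $\P^{(\ell)}$ be the corresponding probability measure. Throughout, we assume that
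\begin{equation}\label{hyp}
W^{(\ell)}\sim \frac{L(\ell)}{2}\,c_{\mathbf q}^{\ell+1}\ell^{-2}\qquad\text{with $c_{\mathbf q}>0$ and $L$ slowly varying.}
\end{equation}
The setting of \cite{BCM,Kam} is $L(\ell)\to p_{\mathbf q}\in(0,\infty)$. By Theorem 1.1 of \cite{KamO2}, the gasket of any non-generic critical rigid $O(2)$ loop-decorated map satisfies \eqref{hyp} with $\liminf L>0$. For $k\ge0$ put $\nu(k)=q_{k+1}c_{\mathbf q}^k$ and $\nu(-k-1)=2W^{(k)}c_{\mathbf q}^{-k-1}$, and define
$$
H(\ell)=1+\sum_{k=1}^{\ell}\Big(k-\frac12\Big)\nu(-k),\qquad N(\ell)=\frac{H(\ell)}{L(\ell)}.
$$
Both functions are slowly varying, and $N(\ell)\to\infty$ by Karamata's theorem. If $L\to p_{\mathbf q}$, then $H(\ell)\sim p_{\mathbf q}\log\ell$ and $N(\ell)\sim\log\ell$.

Let $(\cL_i)_{i\ge1}$ be the loops of a $\mathrm{CLE}_4$ on an independent critical quantum disk of unit boundary length, ranked by decreasing quantum length $|\cL_i|$. We need only the following description, from Theorem 1.1 and the proof of Theorem 1.3 in \cite{Kam}. Parametrize the uniform exploration by the quantum natural distance $\mathrm d_{\mathrm q}$. Then the boundary lengths of the unexplored regions form the cell system driven by a self-similar Markov process $Y$: each negative jump of a cell starts an independent copy of $Y$ from the size of that jump. When $L\to p_{\mathbf q}$, the process $Y$ is also the limit of the locally largest half-perimeter in a peeling exploration, in units $\ell$ of length and $\ell/p_{\mathbf q}$ of time \cite[Proposition 6.6]{BBCK}. The loops are the positive jumps of the cells. Their lengths are distinct, and only finitely many exceed a given positive number. Finally, $\mathrm d_{\mathrm{Lamperti}}(\partial\mathbb D,\cL)$ is the integral of the inverse boundary length along the branch leading to $\cL$.

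For general lengths, first passage percolation distances are known to be asymptotically proportional to graph distances in several models of the Brownian class \cite{CLG,Leh,Stu}. For duals of stable maps, the works we know of treat unit or exponential lengths \cite{BCM,KamLarge,Kam,KamGeo}. The closest is \cite{KamGeo}, which finds the scaling limit of the tree of exponential geodesics to the root and a one-sided inclusion between exponential and graph balls. In the continuum, the conformally invariant metric on the $\mathrm{CLE}_4$ was recently constructed and characterized in \cite{KKMT}. We do not use that work.

\subsection{Main results}
Under $\P^{(\ell)}$, put $f_0=f_r$ and rank the other faces $f_1,f_2,\ldots$ by non-increasing degree. Let $\dgr$ be the dual graph distance. Let $n(f)$ be the number of steps in the branch of the peeling by layers which discovers $f$. Our first result was anticipated in \cite[Section 7.1]{Kam} and \cite[Section 1.3]{KamO2}, without the normalization.

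\begin{theorem}\label{thgraph}
Under \eqref{hyp}, we have the convergence in distribution for the product topology
$$
\left(\frac{\deg(f_i)}{2\ell},\ \frac{L(\ell)\,n(f_i)}{\ell},\ \frac{2\,\dgr(f_0,f_i)}{N(\ell)}\right)_{i\ge1}
\longrightarrow
\Big(|\cL_i|,\ \mathrm d_{\mathrm q}(\partial\mathbb D,\cL_i),\ \mathrm d_{\mathrm{Lamperti}}(\partial\mathbb D,\cL_i)\Big)_{i\ge1}.
$$
\end{theorem}

For $L\to p_{\mathbf q}$ this is Theorem 1.3 of \cite{Kam}. (There $p_{\mathbf q}$ is printed in the denominator of the second coordinate; the perimeter convergence used in its proof puts it in the numerator.)

\paragraph{General lengths.} Give the dual edges i.i.d.\ lengths distributed as $w$, with distribution function $F$ and quantile function $F^{-1}$. Let $\dw$ be the resulting distance. We call the lengths \emph{universal} if there is a deterministic sequence $\chi_\ell>0$ such that, under $\P^{(\ell)}$,
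\begin{equation}\label{univ}
\frac{\dw(f_i,f_j)}{\chi_\ell\,\dgr(f_i,f_j)}\longrightarrow1\quad\text{in probability, for all }0\le i<j.
\end{equation}
In that case Theorem \ref{thgraph} holds jointly for $\dgr$ and $\dw/\chi_\ell$, with the same limit.

\begin{theorem}\label{thuniv}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] Let $w$ have a fixed law on $(0,\infty)$ such that
\begin{equation}\label{doubling}
\limsup_{u\downarrow0}\frac{F^{-1}(2u)}{F^{-1}(u)}<\infty.
\end{equation}
Suppose that $\liminf L>0$ or that $\E w<\infty$. Then the lengths are universal, and $\chi_\ell\asymp F^{-1}(1/H(\ell))$. If moreover $H(\ell)\to\infty$, and either $w$ is bounded away from zero or $F(t)/t$ has a finite positive limit at zero, then $\chi_\ell\sim F^{-1}(1/H(\ell))$.
\item[(ii)] Let $w$ have any law on $[0,1]$, possibly depending on $\ell$. If $\dw(f_0,f_i)\to\infty$ in probability for every $i\ge1$, then the lengths are universal.
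\end{enumerate}
\end{theorem}

For instance, in the setting of \cite{Kam}, if $F(t)\asymp t^\alpha$ near zero, then the distances are of order $(\log\ell)^{1-1/\alpha}$, whatever the upper tail of $w$.

\paragraph{Strong disorder.} One might expect every law on $(0,\infty)$ to be universal. This is false, and we locate the threshold on the logarithmic scale.

\begin{theorem}\label{ththreshold}
Assume that $L\to p_{\mathbf q}\in(0,\infty)$. Let $\beta>0$ and $F(t)=(\log1/t)^{-\beta}$ for $0<t\le1/e$. If $\beta>1$, the lengths are universal. If $\beta\le1$, there is no sequence $a_\ell$ for which $(\deg(f_i)/2\ell,\ \dw(f_0,f_i)/a_\ell)_{i\ge1}$ converges in distribution to $(|\cL_i|,\mathrm d_{\mathrm{Lamperti}}(\partial\mathbb D,\cL_i))_{i\ge1}$.
\end{theorem}

\subsection{Outline}
Section \ref{secprelim} recalls the peeling of maps with two marked faces. Section \ref{secbounded} treats lengths which are individually negligible. The symmetry between the two faces forces balls to grow at a rate proportional to their perimeter, and this identifies the limit law. To compare two distances on the same map, we interpolate between them and differentiate. Reading such a derivative along a geodesic is an idea of Hammersley and Welsh \cite{HW}. We make it deterministic using the uniform rotation with which a ball is glued to its complement. Such rotations are also central in \cite{MS,KamGeo}.

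Section \ref{sectrunc} shows that long edges can be ignored, and Section \ref{secdisk} deduces Theorems \ref{thgraph} and \ref{thuniv}. Section \ref{secthreshold} proves Theorem \ref{ththreshold} through near-critical percolation, explored by random walks in the manner of \cite{AC,CR}. Section \ref{secdiscussion} lists what remains open.

\section{Preliminaries on the peeling exploration}\label{secprelim}
Written without an argument, $L$, $H$ and $N$ are evaluated at $\ell$. A \emph{window} is an interval $[\ell/R,R\ell]$ with $R$ fixed. Statements made for $p,m\asymp\ell$ hold uniformly in each window, and constants may depend on the window. We write w.h.p.\ for ``with probability tending to one'', and we omit integer parts. The facts on peeling that we recall are in \cite{Bud} and \cite[Chapters 3--5]{Cur}.

\subsection{The random walk}
The measure $\nu$ is a probability measure on $\mathbb Z$, with $\nu(-k)\sim L(k)k^{-2}$. The size of the first strict descending ladder height of the $\nu$-walk has generating function $\sum_k\alpha_kz^k=1-\sqrt{1-z}$.

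\begin{lemma}\label{lemwalk}
In units $\ell$ of space and $\ell/L$ of time, the $\nu$-walk converges to the symmetric Cauchy process with L\'evy measure $dx/x^2$.
\end{lemma}

\begin{proof}
Let $A\le\infty$ be the first weak ascending ladder height. The Wiener--Hopf factorization reads
$$
1-\widehat\nu(\theta)=\sqrt{1-e^{-i\theta}}\,(1-e^{i\theta})\sum_{j\ge0}\P(A>j)e^{ij\theta}.
$$
It gives $\nu(-k)=\sum_j\P(A>j)(\alpha_{k+j}-\alpha_{k+j+1})$, where $\alpha_k-\alpha_{k+1}\sim Ck^{-5/2}$. The Tauberian theorem for Stieltjes transforms and the monotone density theorem \cite[Theorems 1.7.4 and 1.7.2]{BGT} yield $\P(A>j)\sim C'L(j)j^{-1/2}$. By the Abelian theorem for Fourier series with monotone coefficients \cite[Section 4.3]{BGT}, the series above is equivalent to a positive multiple of $L(1/|\theta|)(-i\theta)^{-1/2}$. Hence $1-\widehat\nu(\theta)\sim C''|\theta|L(1/|\theta|)$ with $C''>0$. This gives convergence without centering, and the left tail of $\nu$ fixes the constant.
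\end{proof}

Put $\bar\nu(r)=\nu((-\infty,-r])$. The usual criterion for convergence to a stable law now gives
\begin{gather}
\nu([r,\infty))\sim\bar\nu(r)\sim\frac{L(r)}r,\qquad \sum_{|k|\le r}k\nu(k)=o(L(r)),\qquad\sum_{|k|\le r}k^2\nu(k)=O(rL(r)),\label{tails}\\
\text{and therefore}\qquad\sum_{k=0}^r(2k+1)\nu(k)=2H(r)-1+o(L(r)).\label{exposure}
\end{gather}
By \eqref{tails}, the generator of the walk $(P_n)$ applied to $x\mapsto x^2/(p^2+x^2)$ is bounded by $C\bar\nu(p)$. Thus, for every stopping time $\tau$ and $\eta\le1$,
\begin{equation}\label{maximal}
\bP\Big(\max_{n\le\tau}|P_n-P_0|>\eta p\Big)\le C\eta^{-2}\,\bar\nu(p)\,\bE\tau .
\end{equation}

\subsection{Cylinders}
A \emph{cylinder} is a map with a root face $f_r$ of degree $2p$ and another marked face $f_*$ of degree $2m$. When these two faces are not weighted, the total weight of cylinders is $\frac12h_m(p)c_{\mathbf q}^{p+m}$, where
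$$
h_m(p)=h(p)h(m)\frac{p}{p+m},\qquad h(k)=4^{-k}\binom{2k}{k}\sim\frac1{\sqrt{\pi k}}.
$$
Let $\P^{p,m}$ be their Boltzmann law. It is invariant under moving the root edge along $f_r$, and exchanging the two faces turns it into $\P^{m,p}$.

At each step of a peeling exploration towards $f_*$, we choose an edge on the boundary of the hole, using the past and independent randomness. Behind this edge we find $f_*$, a new face, or another boundary edge. In the last case the part not containing $f_*$ is filled in. Let $\zeta$ be the step which finds $f_*$, and let $2P_n$ be the length of the boundary after $n<\zeta$ steps. Given the past, the hole is filled by a cylinder of law $\P^{P_n,m}$.

Under the \emph{free law} $\bP$, the steps are i.i.d. With probability $\nu(k)$, $k\ge0$, the peeled edge is replaced by the $2k+1$ other sides of a new face. With probability $\nu(-k)/2$ each, $k\ge1$, it is glued to the $(2k-1)$-th edge on its left or on its right. Here $\zeta$ is the first time at which $P_n\le0$. These steps can also be applied forever to an infinite line of edges, which we call exploring \emph{on the line}.

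With respect to $\bP$, the first $n$ steps on $\{n<\zeta\}$ and the whole exploration before step $\zeta$ have under $\P^{p,m}$ the respective densities
\begin{equation}\label{density}
\frac{h_m(P_n)}{h_m(p)}\qquad\text{and}\qquad\frac{\nu(-P_{\zeta-1}-m)}{\bar\nu(P_{\zeta-1})\,h_m(p)}.
\end{equation}
The first is $1+O(\eta)$ when $|P_n-p|\le\eta p\le p/2$, uniformly in $p$ and $m$. For $p,m\asymp\ell$, a step made from half-perimeter $p$ finds $f_*$ with probability
\begin{equation}\label{kill}
\frac{\nu(-p-m)}{h_m(p)}\sim\kappa(p,m)\,\bar\nu(p),\qquad\text{where}\quad\kappa(p,m)=\frac{\pi\sqrt{pm}}{p+m}=\kappa(m,p).
\end{equation}
We call $\Lambda=\sum_{n<\zeta}\bar\nu(P_n)$ the \emph{clock} of the exploration.

\begin{lemma}\label{lemcyl}
For $p,m\asymp\ell$, the densities \eqref{density} are bounded, and so is every moment of $\Lambda$. If $(p,m)/\ell\to(x,y)$, then $(P_{t\ell/L}/\ell)_{t<L\zeta/\ell}$ converges in law, together with its lifetime and $\Lambda$. The limiting path has a finite positive lifetime and stays in a compact subset of $(0,\infty)$. The limit $\Lambda_{x,y}>0$ of the clock has a law which does not depend on the algorithm.
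\end{lemma}

\begin{proof}
We have $h_m(p)\asymp1/\ell$, $h_m(k)\le C/m$ and $\nu(-k-m)/\bar\nu(k)\le\nu(-k-m)/\bar\nu(k+m)\le C/m$. This bounds the densities. The free walk is killed with probability $\bar\nu(P_n)$ at step $n+1$, so $\bP(\Lambda>s)\le e^{1-s}$. The Cauchy process leaves $(0,\infty)$ in finite time, by jumping over zero and without approaching it beforehand. The convergence thus holds under $\bP$ by Lemma \ref{lemwalk}, jointly with that of the second density.
\end{proof}

In particular, an event which is unlikely under $\bP$ is unlikely under $\P^{p,m}$. We will use this without further mention.

\subsection{Sweeps}\label{sweeps}
Number the sides of $f_r$ from $1$ to $2p$, from left to right. A \emph{sweep} peels the remaining side of $f_r$ with the smallest number, until none remains. The peeling by layers of \cite{BCM} is a succession of sweeps.

On the line, let $V_n$ be the number of edges with a positive number which are removed in the first $n$ steps. Its increments equal $2k$ for a gluing of parameter $k$ to the right, and $1$ otherwise. Their mean, truncated at $x$, is equivalent to $H(x)$. Let $\tau(x)$ be the first time at which $V_n\ge x$. Wald's identity with increments truncated at a small multiple of $x$ gives $\bE\tau(x)\le(1+o(1))x/H(x)$. Chebyshev's inequality and \eqref{tails} give $\tau(x)H(x)/x\to1$ in probability.

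The net number of edges added to the left of the current position is $Z_n=V_n+2(P_n-p)$. So at most $2\max_n|P_n-p|$ edges are removed from the far end of $f_r$. With \eqref{maximal}, this shows that under $\bP$
\begin{equation}\label{sweeplength}
\frac{H(p)}{2p}\times(\text{number of steps of a sweep})\longrightarrow1\quad\text{in }\mathrm L^1.
\end{equation}

\section{Distances with negligible edges}\label{secbounded}

\subsection{Costs and rounds}
Give each side of each face an independent uniform \emph{label} in $[0,1]$. A dual path reads the labels of the sides through which it leaves the successive faces, which form a word. A \emph{cost} with \emph{bound} $b$ is a measurable function $c\ge0$ on words such that:
\begin{itemize}
\item $c$ is invariant under reversal and does not increase when letters are deleted;
\item $c(\emptyset)=0$, and $c\le b$ on words with one letter;
\item $c(x)+c(y)-b\le c(xy)\le c(x)+c(y)$ for all words $x,y$.
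\end{itemize}
Costs may depend on $\ell$. Let $D_c$ be the least cost of a path from $f_r$ to $f_*$. We write $\Dgr$ when the cost is the number of letters.

The main example is $c(x)=\sum_iF^{-1}(x_i)\wedge b$. Here the two directions of an edge have independent lengths. Given the map, the distance between two given faces has the same law as with undirected lengths, because Dijkstra's algorithm needs the length of an edge only in the direction in which it first meets it (compare \cite{McD}). So we may work with labels whenever a single pair of faces is involved.

Give each boundary edge the least cost of a path from $f_r$ which stays in the explored region and ends by crossing that edge. \emph{Dijkstra's exploration} always peels an edge of smallest value. Every path leaving the explored region has an initial segment of this type. Hence the values of the peeled edges are non-decreasing, and the value at step $\zeta$ is $D_c$.

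\begin{lemma}\label{lemsym}
The law of $D_c$ is the same under $\P^{p,m}$ and $\P^{m,p}$. For $p,m,p',m'\asymp\ell$, its law under $\P^{p',m'}$ has a bounded density with respect to its law under $\P^{p,m}$. If $p'\sim p$ and $m'\sim m$, this density tends uniformly to $1$. These estimates are uniform in $c$.
\end{lemma}

\begin{proof}
For the symmetry, exchange the two faces and the two labels of every edge. When $p'=p$, the other claims follow by taking the ratio of the second densities in \eqref{density}. By symmetry they hold when $m'=m$, and hence in general.
\end{proof}

A \emph{round} of duration $t$ runs Dijkstra's exploration until all values exceed $t$ or $f_*$ is found. We iterate rounds by viewing the hole as a new cylinder, with new independent labels on the sides of its root face. Let $\cR$ be the index of the round which finds $f_*$, and let $\cF_k$ describe the first $k$ rounds.

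We define paths backwards. Let $\gamma_\cR$ be an optimal path to $f_*$ found in the last round. For $k<\cR$, the first edge of $\gamma_{k+1}$ is a boundary edge at the end of round $k$. Let $\gamma_k$ be a self-avoiding path of the $k$-th cylinder which realizes the value of that edge. Every face bordering the hole has been reached at cost at most $t$, so $c(\gamma_k)\le t+b$. Deleting the first edges of $\gamma_2,\ldots,\gamma_\cR$ and concatenating gives a path from $f_r$ to $f_*$ which carries its original labels.

Conversely, cut a geodesic at its last entrance into the hole left by a round. This shows that the distance drops by at least $t-2b$ from one cylinder to the next. Therefore
\begin{equation}\label{rounds}
(t-2b)(\cR-1)\le D_c\le(t+b)\cR .
\end{equation}

\subsection{The limit law}
Write $\Pi_{p,m}(t)=\P^{p,m}(D_c\le t)$.

\begin{lemma}\label{lemround}
Let $t=t_\ell\ge b$ satisfy $\Pi_{\ell,\ell}(t+b)\to0$, and put $\vp=\frac2\pi\Pi_{\ell,\ell}(t)$. Let $A$ be the minimum of $1$ and the clock of a round of duration $t$. For $p,m\asymp\ell$, we have $\E^{p,m}A\sim\vp$ and $\E^{p,m}A^2=o(\vp)$.
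\end{lemma}

\begin{proof}
Let $\tau$ be the number of steps of the round, and fix a small $\eta>0$. Let $\sigma$ be the first $n<\zeta$ such that $n\bar\nu(p)\ge\eta$ or $|P_n-p|>\eta p$. Put $\mu_p=\bar\nu(p)\bE[\tau\wedge\sigma]$, which does not depend on $m$. By \eqref{density} and \eqref{kill}, the first $\tau\wedge\sigma$ steps find $f_*$ with probability $(1+O(\eta))\kappa(p,m)\mu_p$. Their clock is at most $3\eta$ and has mean $(1+O(\eta))\mu_p$.

We show that the later steps are negligible. By Markov's inequality and \eqref{maximal}, the event $\{\sigma\le\tau\}$ has probability at most $C\eta^{-2}\mu_p$. By \eqref{tails}, its intersection with $\{P_\sigma\notin[p/R,Rp]\}$ has probability at most $(C/R+o(1))\mu_p$. Suppose that $P_\sigma\in[p/R,Rp]$. The round can then find $f_*$ only if the hole, with new labels on its root face, has distance at most $t+b$. By Lemma \ref{lemsym}, this has conditional probability $o(1)$. Each step made in a window finds $f_*$ with probability of order $L/\ell$, so the expected number of remaining steps in any window is $o(\ell/L)$. By Lemma \ref{lemcyl}, the remaining clock tends to zero in conditional probability. Letting $R\to\infty$, we obtain for large $\ell$
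\begin{equation}\label{oneround}
\Pi_{p,m}(t)=(1+O(\eta))\kappa(p,m)\mu_p,\qquad\E^{p,m}A=(1+O(\eta))\mu_p,\qquad\E^{p,m}A^2=O(\eta)\mu_p .
\end{equation}
Thus $\Pi_{p,m}(t)/\kappa(p,m)$ is asymptotically independent of $m$. It is symmetric in $p$ and $m$, so it is equivalent to its value $\vp$ at $p=m=\ell$.
\end{proof}

Consider successive rounds which satisfy this lemma, possibly alternating between two choices of cost and duration. Let $A_k$ and $\vp_k$ be the quantities attached to round $k$. Then
\begin{equation}\label{lln}
\sum_{k\le\cR}\vp_k-\Lambda\longrightarrow0\quad\text{in probability.}
\end{equation}
Indeed, stop when a round starts outside a large window or when $\sum\vp_k$ exceeds a large constant. Up to that time, $\sum A_k^2$ has mean $o(1)$. So the martingale $\sum(A_k-\E[A_k\mid\cF_{k-1}])$ tends to zero, and w.h.p.\ no $A_k$ equals $1$. By Lemma \ref{lemcyl}, it is then unlikely that we stop before round $\cR$.

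\begin{proposition}\label{proplaw}
Suppose that $D_c/b\to\infty$ in probability under $\P^{\ell,\ell}$. Then there is a sequence $a_\ell\gg b$ such that $D_c/a_\ell\to\Lambda_{x,y}$ in law under $\P^{p,m}$ whenever $(p,m)/\ell\to(x,y)$. For $b\ll t\ll a_\ell$, we have $\vp\sim t/a_\ell$. Moreover, for the clock $\Lambda$ of the peeling by layers,
\begin{equation}\label{graphclock}
2\Dgr/N-\Lambda\longrightarrow0\quad\text{in probability.}
\end{equation}
\end{proposition}

\begin{proof}
Let $t/b\to\infty$ so slowly that Lemma \ref{lemround} applies. By \eqref{rounds} and \eqref{lln}, the sequence $a_\ell=t/\vp$ works. Any $t$ with $b\ll t\ll a_\ell$ is then allowed, and must give an equivalent sequence.

For the graph distance, \eqref{sweeplength} and Lemma \ref{lemcyl} give $\Dgr\to\infty$, so Lemma \ref{lemround} applies with $t=b=1$. With ties broken from left to right, a round is a sweep and $\cR=\Dgr$. By \eqref{sweeplength} and \eqref{oneround}, we have $\vp\sim2/N$. Now apply \eqref{lln}.
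\end{proof}

\subsection{Comparison of two costs}
\begin{proposition}\label{propcompare}
Let $c_1,c_2$ satisfy the hypothesis of Proposition \ref{proplaw}, and normalize them so that $a_\ell=1$. Then $D_{c_1}-D_{c_2}\to0$ in probability under $\P^{p,m}$, for $p,m\asymp\ell$.
\end{proposition}

\begin{proof}
We may pass to subsequences, and assume that $(p,m)/\ell\to(x,y)$.

\emph{Step 1: interpolation.} The bounds $b_1,b_2$ tend to zero. Put $b=\sqrt{b_1+b_2}$, and for fixed $\theta>0$ define
$$
c^\theta(z)=\min_{z=z_1\cdots z_n}\ \sum_{j=1}^n\big(b+c_1(z_j)\wedge\theta c_2(z_j)\big),
$$
where the minimum is over decompositions into non-empty words. For large $\ell$, this is a cost with bound $2b$. The associated distance $D(\theta)$ is concave and non-decreasing in $\theta$, and
\begin{equation}\label{upperinterp}
D(\theta)\le b+D_{c_1}\wedge\theta D_{c_2}.
\end{equation}

For a lower bound, cut each piece of an optimal decomposition greedily. This divides a geodesic into at most $(1+o(1))D(\theta)/b$ segments, each satisfying $c_1\le b-b_1$ or $c_2\le b/\theta-b_2$. Now alternate $c_1$-rounds of duration $b$ and $c_2$-rounds of duration $b/\theta$. If a segment starts in the explored region, then it ends in the region explored after the next pair of rounds, unless $f_*$ has been found. To see this, consider its part after its last entrance into the hole, with a new first label. So the number of pairs of rounds is at most the number of segments. The two values of $\vp$ are equivalent to $b$ and $b/\theta$. By \eqref{lln}, the clock of this exploration satisfies $\Lambda\le(1+1/\theta)D(\theta)+o(1)$ in probability.

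Proposition \ref{proplaw} therefore applies to $c^\theta$. Note that $D(\theta)\le D(\theta')\le(\theta'/\theta)D(\theta)$ for $\theta\le\theta'$. So, along a subsequence, the normalizing constants converge for every $\theta$ to a limit $a(\theta)$, and
\begin{equation}\label{boundsa}
\frac{\theta}{1+\theta}\le a(\theta)\le1\wedge\theta .
\end{equation}
Along a further subsequence, $(D(\cdot),D_{c_1},D_{c_2})$ converges in law to some $(\mathbf D(\cdot),\mathbf D_1,\mathbf D_2)$. The function $\mathbf D$ is concave and $\mathbf D(\theta)$ has the law of $a(\theta)\Lambda_{x,y}$. In particular $a$ is concave.

\emph{Step 2: the derivative along a nearly optimal path.} Fix $\theta$ at which $a$ is differentiable, and put $\lambda=a'(\theta)/a(\theta)$. Run $c^\theta$-rounds of duration $t=\sqrt b$. Break all ties uniformly at random, including those in the choice of the $\gamma_k$. Let $s_k$ be the right derivative at $\theta$ of $\theta'\mapsto c^{\theta'}(\gamma_k)$, so that $0\le s_k\le2t/\theta$. By concavity, for all $\theta'>0$,
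$$
D(\theta')\le\sum_kc^{\theta'}(\gamma_k)\le(t+2b)\cR+(\theta'-\theta)\sum_ks_k .
$$
By \eqref{rounds}, $t\cR-D(\theta)\to0$. Hence every joint subsequential limit $\mathbf s$ of $\sum_ks_k$ is a supergradient of $\mathbf D$ at $\theta$. Taking expectations gives $\E\mathbf s=\lambda\E\mathbf D(\theta)$. So every subsequential limit of $\sum_{k\le\cR}(s_k-\lambda t)$ is centered. This holds for any sequence of initial half-perimeters $p\asymp\ell$.

\emph{Step 3: this sum tends to zero.} Let $R_\ell\to\infty$ so slowly that Lemma \ref{lemround} is uniform over initial half-perimeters in $[\ell/R_\ell,R_\ell\ell]$. Let $\xi_k$ indicate that round $k$ takes place and starts in this interval. Put
$$
z_k=\xi_k(s_k-\lambda t),\qquad X=\sum_kz_k,\qquad T=t\sum_k\xi_k .
$$
W.h.p.\ $X$ is the sum of Step 2. Lemma \ref{lemround} gives $\E[t\sum_{j\ge k}\xi_j\mid\cF_{k-1}]\le C\E[\Lambda\mid\cF_{k-1}]$. Since $\xi_k$ is $\cF_{k-1}$-measurable, it follows that $\E T^2\le2C\E[T\Lambda]$, first for finite sums. Thus $T$ and $X$ are bounded in $\mathrm L^2$. By Step 2, the function $g(p')=\E^{p',m}X$ tends to zero uniformly on windows. It also satisfies $|g(p')|\le C\E^{p',m}\Lambda$ for every $p'$.

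On $\{k<\cR\}$, let $p_k$ be the half-perimeter after round $k$. The variables $z_j$ with $j>k$ are computed in the remaining cylinder, without reference to its root edge. The variable $z_k$ depends on that cylinder only through the position of the first edge of $\gamma_{k+1}$. By invariance under rerooting, this position is uniform and independent of $(z_j)_{j>k}$, given $\cF_k$. Consequently
$$
\E X^2=\sum_k\E z_k^2+2\sum_k\E\big[z_k\,g(p_k);\,k<\cR\big]\le Ct\,\E T+C\,\E\Big[T\max_{k<\cR}|g(p_k)|\Big].
$$
The maximum tends to zero in probability. It is at most $C\sup_k\E[\Lambda\mid\cF_k]$, which is bounded in $\mathrm L^4$ by Doob's inequality. Hence $\E X^2\to0$.

\emph{Step 4: conclusion.} We have shown that $\lambda\mathbf D(\theta)$ is almost surely a supergradient of $\mathbf D$ at $\theta$. By Fubini's theorem, almost surely $\mathbf D'=(a'/a)\mathbf D$ almost everywhere. Both functions are locally Lipschitz, so $\mathbf D(\theta)=a(\theta)\mathbf X$ for a single variable $\mathbf X$ with the law of $\Lambda_{x,y}$. Let $\theta\to\infty$ and $\theta\to0$ in \eqref{upperinterp} and \eqref{boundsa}. This gives $\mathbf X\le\mathbf D_1$ and $\mathbf X\le\mathbf D_2$. The three variables have the same law, so they are equal.
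\end{proof}

\section{Removing the truncation}\label{sectrunc}
From now on, a side with label $U$ has length $F^{-1}(U)$. Let $D$ be the distance from $f_r$ to $f_*$, and let $D^b$ be the distance when the lengths are truncated at $b$.

\subsection{A lower bound}
Call a side \emph{$u$-open} if its label is at most $u$. The \emph{cluster exploration} examines the boundary edges from left to right, skipping the closed ones and peeling the open ones. The sides of a newly found face are examined next. At each step, the number of unexamined edges increases by at most $J-\cG$. Here $\cG\ge1$ is geometric with mean $1/u$ and independent of $J$, and
\begin{equation}\label{defJ}
J=\begin{cases}2k+1&\text{for a new face of degree }2k+2,\\-(2k-1)&\text{for a gluing of parameter $k$ to the right},\\0&\text{for a gluing to the left.}\end{cases}
\end{equation}
If steps with $k>r$ are counted as zero, then $J$ has mean $H(r)+o(L(r))$ by \eqref{exposure}.

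\begin{lemma}\label{lemlower}
Let $1/u=H+K$, with $K\le H$ and $K/L\to\infty$. Let $B$ be the least number of closed sides on a path from $f_r$ to $f_*$. For $p,m\asymp\ell$,
$$\lim_{\delta\to0}\limsup_{\ell\to\infty}\P^{p,m}(B\le\delta K/L)=0.$$
\end{lemma}

\begin{proof}
Alternate cluster explorations and sweeps. After a cluster exploration, all boundary edges are closed. After the following sweep, they all belong to new faces and their labels are unexamined. So $f_*$ is found within $B+1$ pairs of stages.

Work under $\bP$, and stop when the half-perimeter leaves $[\ell/R,R\ell]$. We may then take $r=R\ell$ above, and $J-\cG$ has mean $-K+O(L)$. By Wald's identity and \eqref{sweeplength}, each pair of stages takes at most $C_R\ell/K$ steps on average. So $1+\delta K/L$ pairs take at most $(C_R\delta+o(1))\ell/L$ steps on average. We conclude by Lemma \ref{lemcyl}.
\end{proof}

\subsection{Long edges on geodesics}
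For a side $e$ of $f_r$, let $D^b_e$ be the truncated distance from the face behind $e$ to $f_*$, along paths which avoid $f_r$. It is infinite if there is no such path. Put
$$
D^b_\circ=\min_eD^b_e,\qquad M^b(y)=\#\{e:\ D_e^b\le D^b_\circ+y\},\qquad\rho(t)=\frac{t\,\P(w>t)}{\E[w;\,w\le t]}.
$$
The next lemma says that long edges are avoided when there are many nearly optimal ways to leave the root face.

\begin{lemma}\label{lemtrunc}
Let $0<\lambda<1/2$ and $0<b\le S$. For any interval $I$ and any positive measurable function $n$,
$$
\E^{p,m}\big[D\wedge S-D^b\wedge S\big]\le C_\lambda S\int_b^S\left(\frac{\rho((1-2\lambda)t)}{n(t)}+\Xi(t)\right)\frac{dt}t,
$$
where $\displaystyle\Xi(t)=\P^{p,m}(P\text{ leaves }I\text{ before }\zeta)+\sup_{p'\in I}\P^{p',m}\big(M^t(\lambda t)<n(t),\ D_\circ^t\le S\big)$.
\end{lemma}

\begin{proof}
We have $D^S\wedge S=D\wedge S$. For almost every $t$, the derivative of $t\mapsto D^t\wedge S$ is at most $\mathbf 1_{D^t<S}$ times the number of sides of length greater than $t$ on a $D^t$-geodesic. We bound the mean of this quantity. Truncate all lengths at $t$ and put $t'=(1-2\lambda)t$.

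Stop Dijkstra's exploration when all values exceed $t_j=j\lambda t$. On $\{D^t>t_j\}$, let $D_j$ and $M_j$ be the values of $D^t_\circ$ and $M^t(\lambda t)$ in the hole. Suppose that the geodesic crosses a side of original length greater than $t$, starting from distance $v$. Choose $t_j\in[v,v+\lambda t)$. That side is on the boundary of the hole at level $t_j$, and the rest of the geodesic lies in the hole. So, if $D^t<S$, the event
$$
B_j=\{t_j+(1-\lambda)t+D_j<D^t<S\}
$$
occurs. Different long sides give different values of $j$. It therefore suffices to bound $\sum_j\P(B_j)$.

Call a side \emph{useful} if, once its length is set to $t'$, the distance is less than $S$ and all geodesics cross it. This property does not depend on its own length. Let $\psi$ be the mean number of useful sides. The useful sides of length at most $t'$ all lie on a path of length less than $S$, whence $\psi\,\E[w;w\le t']\le S$.

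On $B_j$, consider one of the $M_j$ sides. Setting its length to $t'$ creates a path of length at most $t_j+t'+D_j+\lambda t<D^t$. So this side is useful and its length exceeds $t'$. A given side is on the boundary at no more than $1+1/\lambda$ levels. Hence
$$
\sum_j\E[M_j;B_j]\le C_\lambda\,\psi\,\P(w>t')\le C_\lambda S\rho(t')/t'.
$$
This bounds the contribution of $\{M_j\ge n(t)\}$. There are at most $2S/(\lambda t)$ relevant levels, and $\P(B_j,\,M_j<n(t))\le\Xi(t)$ by the Markov property.
\end{proof}

\begin{lemma}\label{lemparallel}
There is a constant $C$ such that, for all $p,m\ge1$, all $b,n>0$ and every length distribution,
$$
\P^{p,m}\big(M^b(0)<n\big)\le C\big(n/H(p)\big)^{1/2}+CN(p)^{-1/3}.
$$
\end{lemma}

\begin{proof}
We may assume that $p$ is large and that $n$ is a positive integer. Perform a sweep. If it does not find $f_*$, then $D_\circ^b$ is the distance in the remaining cylinder, with its original labels. By rerooting invariance, a uniformly chosen geodesic of that cylinder starts at a uniform boundary edge, independent of the sweep. If $g$ is the face carrying that edge, then $M^b(0)$ is at least the number $M(g)$ of edges shared by $g$ and $f_r$. We must therefore bound the proportion of the new boundary which belongs to faces with $M(g)\le n$.

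Put $\eta=N(p)^{-1/3}$. By \eqref{maximal}, outside an event of $\bP$-probability $C\eta$, we have $|P_i-p|\le\eta p$ up to time $\tau(2p)$. The density \eqref{density} is then $1+O(\eta)$. So it suffices to work under $\bP$ on this event. There, the sweep agrees with its version on the line as long as $V_i<2p-2\eta p$.

On the line, number the edges $1,2,\ldots$ to the right of the starting position and $-1,-2,\ldots$ to its left. The sweep glues an edge $y>0$ to an edge $-x<0$ exactly at the strict descending ladder times of $Z$. The successive values of $x+y$ thus form a renewal process, with increments $Y_i\le\infty$. Given $x+y=2i$, these two edges are glued with probability $\nu(-i)/2$. Indeed, in a large cylinder this event does not depend on the order of exploration, so we can peel $y$ first and let the perimeters tend to infinity. The renewal function at $2k$ is therefore
$$
1+\sum_{i\le k}(2i-1)\frac{\nu(-i)}2=H(k).
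$$
Wald's identity gives $\bE[Y_1\wedge2k]\le4k/H(k)$, and hence $\bP(Y_1+\dots+Y_n>2k)\le2n/H(k)$.

Apply this just after the discovery of a face $g$ with $2k+1$ new sides, where $k\le2\eta p$. If the discovery occurs before $V$ reaches $2p-7\eta p$, then $M(g)\le n$ has conditional probability at most $1\wedge(2n/H(k))$. The mean number of sides of these faces with $M(g)\le n$ is thus at most
$$
\frac{Cp}{H(p)}\sum_{k\le p}(2k+1)\nu(k)\sqrt{\frac n{H(k)}}\le Cp\sqrt{\frac n{H(p)}},
$$
by \eqref{exposure}, after grouping the terms according to the dyadic scale of $H(k)$. The later steps have mean number at most $C\eta p/H(\eta p)$, and they create at most $C\eta p$ sides on average. Dividing by the new perimeter, which is at least $p$, ends the proof.
\end{proof}

\subsection{Doubling distributions}
\begin{proposition}\label{propdoubling}
Under the hypotheses of Theorem \ref{thuniv}(i), there is a sequence $\chi_\ell$ with the stated asymptotics such that
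\begin{equation}\label{cyluniv}
D/(\chi_\ell\Dgr)\longrightarrow1\quad\text{in probability under }\P^{p,m},\text{ for }p,m\asymp\ell .
\end{equation}
\end{proposition}

\begin{proof}
Put $w_\ell=F^{-1}(1/(2H))$, which is of order $F^{-1}(1/H)$, and let $S=Aw_\ell N$. We claim that there is a function $\delta(K)$, tending to $0$ as $K\to\infty$, such that for every fixed $A$
\begin{equation}\label{claim}
\limsup_{\ell\to\infty}S^{-1}\E^{p,m}\big[D\wedge S-D^{Kw_\ell}\wedge S\big]\le\delta(K).
\end{equation}

Take $I=[\ell/N,\ell N]$ in Lemma \ref{lemtrunc}. By \eqref{density}, the functions $h_m$ are superharmonic for the killed free walk. Taking $m=1$ and $m\to\infty$ gives superharmonic functions of order $k^{-1/2}$ and $k^{1/2}$. So $P$ leaves $I$ with probability $O(N^{-1/2})$. For $p'\in I$, Potter's bounds give $L(p')\le CN^{1/4}L$, and hence $H(p')\sim H$. Choose $n=H^{1/3}\rho^{2/3}$ and apply Lemma \ref{lemparallel}. The bracket in Lemma \ref{lemtrunc} is then at most
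\begin{equation}\label{integrand}
C\big(\rho((1-2\lambda)t)/H\big)^{1/3}+CN^{-1/4}.
\end{equation}
The second term contributes $O(N^{-1/4}\log N)=o(1)$. Since the proof of that lemma bounds a derivative, we can treat ranges of $t$ separately.

\emph{Large $t$, when $\E w<\infty$.} In the proof of Lemma \ref{lemtrunc}, a long side on a geodesic of length less than $S$ is useful. So the mean derivative is also at most $S\,\P(w>t)/\E[w;w\le t']$. For large $t_1$, the range $t\ge t_1$ thus contributes at most $C\E(w-t_1)_+$ to \eqref{claim}. If $H$ is bounded, then $L\to0$, so $\E w<\infty$ by assumption, and $w_\ell\asymp1$. This proves \eqref{claim} in that case. Assume from now on that $H\to\infty$.

\emph{The range $t\ge t_0$.} Let $w_{\min}$ be the infimum of the support of $w$, and fix $t_0>w_{\min}$. Choose $\lambda$ with $(1-2\lambda)t_0>w_{\min}$. We claim that this range contributes $o(1)$. If $\E w<\infty$, use \eqref{integrand} on $[t_0,t_1]$ and let $t_1\to\infty$. If $\liminf L>0$, use \eqref{integrand} on $[t_0,S]$, together with $S=O(H)$ and $\rho(t)=o(t)$ at infinity. This proves \eqref{claim} when $w_{\min}>0$.

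\emph{The range $Kw_\ell\le t\le t_0$, when $w_{\min}=0$.} Take $t_0$ small. For $t\le t_0$ and $u=F(t)$, we have $F^{-1}(2u)>t$. By \eqref{doubling},
$$\E[w;w\le t]\ge\tfrac u2F^{-1}(u/2)\ge ctF(t).$$
Iterating \eqref{doubling} gives $HF(t)\ge c(t/w_\ell)^\alpha$ on $[w_\ell,t_0]$, for some $\alpha>0$. So this range contributes $O(K^{-\alpha/3})$, and \eqref{claim} is proved.

We have $D^{Kw_\ell}\le Kw_\ell\Dgr$. Choosing $K$ and then $A$ large in \eqref{claim} shows that $D/(w_\ell N)$ is tight. With $b=w_\ell\sqrt N$, \eqref{claim} then gives $D-D^b=o(w_\ell N)$ in probability. By Lemma \ref{lemlower} with $K=H$, the variable $D^b/(w_\ell N)$ is bounded away from zero in probability. Proposition \ref{propcompare}, applied to $D^b$ and $\Dgr$, yields \eqref{cyluniv} with $\chi_\ell\asymp w_\ell$.

Finally, suppose that $H\to\infty$. If $w_{\min}>0$, we have shown that $w_{\min}\Dgr\le D\le t_0\Dgr+o(N)$ for every $t_0>w_{\min}$, so $\chi_\ell\to w_{\min}$. If $w$ is exponential with rate $c$, then $D=\sum_{n<\zeta}E_n/(2cP_n)$, with standard exponential variables $E_n$ independent of each other and of $P$. Thus $2cLD-\Lambda\to0$ and $\chi_\ell\sim1/(cH)$. If $F(t)\sim ct$, truncate at $b$ with $w_\ell\ll b\ll1$. The truncated lengths are within a factor $1+o(1)$ of the truncated exponential ones, so the same equivalent holds.
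\end{proof}

\section{From two faces to the whole map}\label{secdisk}
For a non-negative function $\Phi$, the partition function of cylinders gives
\begin{equation}\label{manytoone}
\E^{(p)}\sum_{f\ne f_r,\ \deg(f)=2m}\Phi(\mathfrak m,f)=\frac{\nu(m-1)h_m(p)}{\nu(-p-1)}\ \E^{p,m}\Phi(\mathfrak m,f_*).
\end{equation}
For $p\asymp\ell$, these coefficients have a bounded sum over any window, and their sum over $m\ge R\ell$ is asymptotically $O(R^{-5/2})$. Hence a property which holds w.h.p.\ under $\P^{p,m}$ for $p,m\asymp\ell$ holds w.h.p.\ under $\P^{(p)}$ for all faces of degree at least $\eta\ell$, for every fixed $\eta>0$.

\begin{proof}[Proof of Theorem \ref{thgraph}]
By \eqref{graphclock} and \eqref{manytoone}, we may replace $2\dgr(f_0,f)/N$ by the clock of the branch leading to $f$. We then argue with cell systems, as in \cite{BBCK,Kam}.

The locally largest half-perimeter moves from $p$ to $p'\ge p/2$ with probability
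$$\nu(p'-p)\,\frac{\nu(-p'-1)}{\nu(-p-1)},$$
and to $p'=(p-1)/2$ with half of this probability. By Lemma \ref{lemwalk}, this chain, stopped when it leaves a window, has a scaling limit. The limit is the Cauchy process $X$ weighted by $(X_0/X_t)^2$, on the event that it never jumps below half of its value. This does not depend on $L$, so it is the stopped process $Y$ of Section \ref{background}. By the Markov property, any finite family of stopped cells converges, with its jumps, birth times and clocks.

By \eqref{manytoone} and Lemma \ref{lemcyl}, outside an event of arbitrarily small probability, all branches leading to faces of degree at least $\eta\ell$ stay in a window, have $O(\ell/L)$ steps, and change cell a bounded number of times. So a finite family of stopped cells finds all these faces. They correspond to its positive jumps, and the limiting jump sizes are distinct. The theorem follows.
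\end{proof}

\begin{proposition}\label{proptransfer}
If \eqref{cyluniv} holds, for a length distribution which may depend on $\ell$, then so does \eqref{univ}.
\end{proposition}

\begin{proof}
We return to undirected lengths. Fix $\delta>0$ and a window $I$. Call a face large if its half-degree is in $I$. Call a pair of large faces bad if the ratio in \eqref{univ} differs from $1$ by more than $\delta$. By \eqref{manytoone}, uniformly in $n\in I$, w.h.p.\ under $\P^{(n)}$ no bad pair contains the root face.

Put $\omega_n=\nu(n-1)\nu(-n-1)/n$, which is proportional to $q_nW^{(n)}/(2n)$. Under $\sum_n\omega_n\P^{(n)}$, the root face can be exchanged with any other face. Therefore, for fixed $K$,
\begin{multline*}
\sum_{n\in I}\omega_n\P^{(n)}(\text{some pair is bad, and at most $K$ faces are large})\\
\le K\sum_{n\in I}\omega_n\P^{(n)}(\text{some bad pair contains }f_r).
\end{multline*}
The right-hand side is $o(L^2/\ell^4)$. On the other hand, the sum of $\omega_n$ over $[\ell,(1+\eta)\ell]$ is of order $L^2/\ell^4$ for every $\eta>0$, and the number of large faces has bounded mean. A diagonal argument gives a sequence $\ell'\sim\ell$ such that, for every $\delta$ and $I$, w.h.p.\ under $\P^{(\ell')}$ no pair is bad.

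It remains to pass from $\ell'$ to $\ell$. Choose $k$ with $1+|\ell'-\ell|\ll k\ll\ell$. Peel both maps for $k/L(k)$ steps, following the locally largest hole and ignoring the lengths. The perimeter processes are within $o(1)$ of free walks in total variation. By Gnedenko's local limit theorem, their final values can be made equal w.h.p. We can then fill the two holes with the same map $\mathfrak u$, carrying the same lengths. By \eqref{manytoone}, w.h.p.\ all large faces other than the root faces lie in $\mathfrak u$.

Let $\mathfrak m$ be either of the two maps and let $d$ be either of the two distances. Distances in $\mathfrak u$ are those obtained by merging the explored region into one face, so $d_{\mathfrak u}\le d_{\mathfrak m}$. In a cylinder, $d_{\mathfrak u}(f_r,f_*)$ and $d_{\mathfrak m}(f_r,f_*)$ have the same positive scaling limit in law, so their ratio tends to $1$. By \eqref{manytoone}, this holds for all large faces. A geodesic of $\mathfrak u$ between large faces $f$ and $g$ is either a path of $\mathfrak m$, or has length
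$$d_{\mathfrak u}(f_r,f)+d_{\mathfrak u}(f_r,g)\ge(1-o(1))\,d_{\mathfrak m}(f,g).$$
So all distances between large faces agree in the two maps up to a factor $1+o(1)$.
\end{proof}

The next lemma allows us to go in the other direction.

\begin{lemma}\label{lemui}
Under $\P^{(\ell)}$, the number of faces whose half-degree lies in a given window is uniformly integrable.
\end{lemma}

\begin{proof}
By \eqref{manytoone}, it suffices to show that this number is tight under $\P^{\ell,m}$ for $m\asymp\ell$. Explore towards $f_*$. The number of such faces found by peeling is tight by Lemma \ref{lemcyl}. The others lie in the filled-in holes or in the hole left at time $\zeta$. By \eqref{manytoone}, a hole of half-perimeter $k\le R\ell$ contains on average at most $C(L(\ell)/L(k))(k/\ell)^{5/2}\le C(k/\ell)^2$ of them. The sum of the $(k/\ell)^2$ is tight by \eqref{tails} and Lemma \ref{lemcyl}.
\end{proof}

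\begin{proof}[Proof of Theorem \ref{thuniv}]
Part (i) follows from Propositions \ref{propdoubling} and \ref{proptransfer}. For (ii), Lemma \ref{lemui} and \eqref{manytoone} show that $D\to\infty$ under a mixture of the laws $\P^{\ell,m}$ with $\ell\le m\le2\ell$. By Lemma \ref{lemsym}, this also holds under $\P^{\ell,\ell}$. Now apply Propositions \ref{propcompare} and \ref{proptransfer}.
\end{proof}

\section{The phase transition}\label{secthreshold}
In this section $L\to p_{\mathbf q}$, and a side with label $U$ has length $\exp(-U^{-1/\beta})$. Lemma \ref{lemparallel} provides about $H$ good exits from the root face, which is no longer enough. We obtain more from near-critical clusters.

\subsection{Near-critical clusters}
Given $r$, call a face \emph{small} if its degree is at most $2r+2$, and \emph{big} otherwise. The \emph{$u$-excursion} from a boundary edge is defined recursively. Peel the edge. If a small face is found, examine its sides from left to right, and run a $u$-excursion from each one which is $u$-open and still on the boundary. The labels of big faces are not examined.

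On the line, the number of steps is the first time at which a walk $\Sigma$ with increments $J-\cG$ is negative. Here $J$ is as in \eqref{defJ}, except that it is zero for a big face. Let $G(u)$ be the mean number of steps.

\begin{lemma}\label{lemG}
Let $r\to\infty$ and $1/u=H(r)+K$, where $H(r)^c\le K\le H(r)^{1-c}$ for a fixed $c>0$. Then $G(u)=H(r)^{2+o(1)}/K^2$.
\end{lemma}

\begin{proof}
In this proof $H$ stands for $H(r)$. By \cite[Section XII.7]{Fel},
$$\log G(u)=\sum_{n\ge1}\frac1n\bP(\Sigma_n\ge0).$$
For $n\le H^3$, the probability is uniformly $o(1)$. Indeed, by Markov's inequality, w.h.p.\ the sum of the $J_i^+$ is less than $n\sqrt H$ and more than half of the $\cG_i$ exceed $2\sqrt H$.

For $H^3\le n\le r/H^2$, put $v_n=1/u-H(n)\ge K$. Call a jump long if $|J|>\eta nv_n$. Without the long jumps, $\Sigma_n$ has mean $-(1+o(1))nv_n$ and variance $O(\eta n^2v_n)$. It thus deviates from its mean by $\eta^{1/3}nv_n$ with probability $O(\eta^{1/3}/v_n)$. Two long jumps occur with probability $O((\eta v_n)^{-2})$. Letting $\eta\to0$ slowly gives, uniformly,
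$$\bP(\Sigma_n\ge0)\sim n\bP(J>nv_n)\sim2p_{\mathbf q}/v_n.$$
Since $v_{n-1}-v_n\sim p_{\mathbf q}/n$, this range contributes $(2+o(1))\log(H/K)$.

For $r/H^2\le n\le r$, the same truncation shows that the probability is $o(1)$. For $n>r$, truncating at $2r+1$ bounds it by $Cr/(nK^2)$. These other ranges contribute $o(\log H)$ in total.
\end{proof}

\subsection{Universality for $\beta>1$}
Put
$$
\gamma=1-1/\beta,\qquad\vp=\tfrac1{10}\min(\gamma,1-\gamma),\qquad w_\ell=\exp(-H^{1/\beta}),\qquad\delta=H^{\gamma-2-\vp}.
$$

\begin{lemma}\label{lemmany}
Let $S\gg H^{5\vp}w_\ell$ and fix $\eta\in(0,1)$. For $p,m\asymp\ell$, uniformly in $b$,
$$\P^{p,m}\big(M^b(\eta S)<1/\delta,\ D_\circ^b\le S\big)\longrightarrow0 .$$
\end{lemma}

\begin{proof}
Choose $r$ with $H(r)=H-H^\gamma+O(1)$, so that $\log(\ell/r)\asymp H^\gamma$. Define
$$1/u=H(r)+H^{\gamma-\vp},\qquad 1/u'=H(r)+H^{\gamma+\vp}.$$
A $u$-open side has length $O(w_\ell)$, and a $u'$-open side has length at most $w_\ell e^{-cH^\vp}$. Fix a small $\upsilon>0$. Declare each of the first $2(1-\upsilon)p$ sides of $f_r$ a \emph{seed}, independently with probability $\delta\le u$. Going from left to right, run a $u$-excursion from each seed which is still on the boundary.

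\emph{Step 1: most of the new boundary belongs to big faces.} We first work on the line. Let $\tau$ be the total number of steps, and let $Q_n$ be the number of edges still to be examined. We can couple so that $Q_n\le Q_0+\Sigma_n$. With negative jumps of parameter $k>\ell$ counted as zero, $\Sigma$ has drift $2H(r)-H-1/u+O(1)\le-H^\gamma$. So $\bE\tau\le C\ell H^{-\gamma}$, and $\max_{n\le\tau}|P_n-p|=o(\ell)$ in probability.

With negative jumps of parameter $k>r$ counted as zero, the drift is still negative and the variance is $O(r)$. Hence $\max_nQ_n\le Q_0+o(\ell)$ in probability. The net number of edges added on the left is $Q_0-Q_n+2(P_n-p)\ge-o(\ell)$. The final overshoot on the right is at most one jump, which is $o(\ell)$. So w.h.p.\ one of the last $2\upsilon p$ sides of $f_r$ survives, and the exploration of the cylinder agrees with that of the line.

The mean number of excursions is $\bE\tau/G(u)$. By Lemma \ref{lemG}, the mean number of examined sides of $f_r$ is therefore
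$$\frac{\bE\tau}{\delta\,G(u)}\le\ell H^{-\vp+o(1)}.$$

We next count the closed sides of small faces which survive. Consider the walk which at each step gains $\cG-1$, and loses $2k-1$ at a gluing to the left with $k\le r$. It has drift $H^{\gamma-\vp}$ and variance $O(r)$. Cut time at the multiples of $r$ and at the discoveries of big faces. The number of edges skipped during one piece which survive to its end is at most the largest increase of this walk within the piece, plus the number of sides of $f_r$ examined during it. In a block of $r$ steps, the oscillation of the centered walk is $O(r)$ in $\mathrm L^2$, and the number of big faces is $O(1)$ in $\mathrm L^2$. The sum of the largest increases thus has mean at most $CH^{\gamma-\vp}(\bE\tau+r)=o(\ell)$.

It follows that, w.h.p., all but a fraction $\upsilon+o(1)$ of the new boundary belongs to big faces.

\emph{Step 2: another order of exploration.} A \emph{two-level excursion} starts with a $u'$-excursion. It then examines, from left to right, the remaining sides of the small faces found by that $u'$-excursion. It runs a two-level excursion from each one which is $u$-open and still on the boundary. Let $\tau_2$ be its number of steps on the line. We claim that
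\begin{equation}\label{twolevel}
\bE\tau_2\le C\,G(u).
\end{equation}
Keep $r,u,u'$ fixed, and explore from one edge under $\P^{k,k}$ with $k\to\infty$. Both kinds of excursion find $f_*$ on the same event, namely that a path through small faces, $u$-open after its first edge, leads to $f_*$. Computed with the $u$-excursion, its probability is at most $G(u)\sup_{j\ge1}\nu(-j-k)/h_k(k)\le CG(u)\bar\nu(k)$. Computed with the two-level excursion, it is at least $(\pi/2-o(1))\bar\nu(k)\bE[\tau_2\wedge n]$ for every fixed $n$, by \eqref{kill}. This proves \eqref{twolevel}.

Each sub-excursion is completed before the next one begins, and has the law of the whole. So the mean number of $u'$-excursions of generation $n$ is $\vartheta^n$ for some $\vartheta$, and $\bE\tau_2=G(u')/(1-\vartheta)$. By \eqref{twolevel} and Lemma \ref{lemG}, we have $1-\vartheta\ge H^{-4\vp+o(1)}$. In the same way, the mean number of steps of generation $n$ within one $u'$-excursion is $(1-1/G(u'))^n$.

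\emph{Step 3: most of the new boundary is close to the seeds.} Replacing the $u$-excursions from the seeds by two-level excursions does not change the final hole. Indeed, remove from the map all seeds, and all $u$-open sides of the small faces reachable from the seeds by $u$-open paths through small faces. In either order, the unexplored map is the remaining component which contains the boundary of $f_*$. On the event of Step 1 a side of $f_r$ survives, so the new exploration also agrees with its version on the line.

By Step 2, the mean number of steps of generation $H^4$ within some $u'$-excursion is at most $C\ell G(u)e^{-H^2}=o(1)$. Consider next the faces of degree at most $\ell$ found by $u'$-excursions of generation greater than $H^{5\vp}$. The mean total number of their sides is at most $C\ell HG(u)\exp(-H^{\vp+o(1)})=o(\ell)$. So, w.h.p., all but a fraction $\upsilon+o(1)$ of the new boundary belongs to big faces which are reached, after crossing a seed, at cost at most
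$$
(H^{5\vp}+1)\big(Cw_\ell+H^4w_\ell e^{-cH^\vp}\big)=o(S).
$$

\emph{Step 4: conclusion.} In the remaining cylinder, keep the unexamined labels of the big faces and resample the other labels of the root face. Let $D'$ be its truncated distance. A uniformly chosen geodesic starts at a uniform boundary edge, independent of the exploration. So with probability at least $1-\upsilon-o(1)$,
$$
D^b_\circ\le\min_{e\text{ seed}}D_e^b\le D'+o(S).
$$
The first inequality always holds. Both $D'$ and, after one sweep, $D^b_\circ$ are distances in cylinders whose root half-perimeter is $(1+o(1))p$ in probability. By Lemma \ref{lemsym}, their laws are at total variation distance $o(1)$. Hence
$$
\E\Big[\min_{e\text{ seed}}D_e^b\wedge2S-D_\circ^b\wedge2S\Big]\le(2\upsilon+o(1))S .
$$
On the event of the statement, with conditional probability at least $1/3$, none of the $M^b(\eta S)$ sides is a seed. The difference above is then at least $\eta S$. Letting $\upsilon\to0$ ends the proof.
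\end{proof}

\begin{proof}[Proof of Theorem \ref{ththreshold} for $\beta>1$]
Let $s=s_\ell$ be a median of $D$ under $\P^{\ell,\ell}$. Lemma \ref{lemlower} with $K=H^\gamma$ gives $s\ge cH^\gamma w_\ell$. For $w_\ell\le t\le1/e$, we have
$$\E[w;w\le t]\ge\tfrac t2\big(F(t)-F(t/2)\big)\ge ctH^{\gamma-2}.$$
So $\delta\rho(t)\le CH^{-\vp}$ for all $t\ge w_\ell$. Apply Lemma \ref{lemtrunc} with $n=1/\delta$ and a large window $I$, together with Lemma \ref{lemmany}. For fixed $\eta,A>0$ and $p,m\asymp\ell$, we get
$$\E^{p,m}\big[D\wedge As-D^{\eta s}\wedge As\big]=o(s).$$
By a diagonal argument, this remains true for every $A$ with $\eta s$ replaced by some $b=o(s)$. In particular $\P^{\ell,\ell}(D^b\ge s/2)\ge1/2-o(1)$.

This implies that $D^b/b\to\infty$ in probability. Otherwise, along a subsequence, $\P^{\ell,\ell}(D^b\le Kb)$ would be bounded below for some $K$. By Lemma \ref{lemsym}, each round of duration $Kb$ started in a window would find $f_*$ with probability bounded below. Then $D^b/b$ would be tight by \eqref{rounds}, a contradiction.

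So Propositions \ref{proplaw} and \ref{propcompare} apply to $D^b$. Its scale is of order $s$, because $\P^{\ell,\ell}(D^b\le s)\ge1/2$ as well. Therefore $D-D^b=o(s)$ in probability, and \eqref{cyluniv} holds. We conclude by Proposition \ref{proptransfer}.
\end{proof}

\subsection{Failure for $\beta\le1$}
\begin{proof}[Proof of Theorem \ref{ththreshold} for $\beta\le1$]
Suppose that a sequence $a_\ell$ as in the statement exists. Consider the mixture, with the weights of \eqref{manytoone}, of the laws $\P^{\ell,m}$ with $y\ell\le m\le(y+\eta)\ell$. By Theorem \ref{thgraph} and Lemma \ref{lemui}, $D/a_\ell$ and $2\Dgr/N$ have the same limit law under this mixture. Letting $\eta\to0$ and using Lemma \ref{lemsym}, we see that this also holds under $\P^{\ell,y\ell}$. The laws of $D$ and $\Dgr$ are the same under $\P^{\ell,2\ell}$ as under $\P^{2\ell,\ell}$, and $N$ is slowly varying. Hence $a_{2\ell}\sim a_\ell$, and $a_\ell=\ell^{o(1)}$ along the powers of two. We obtain a contradiction by showing that $D\le\ell^{-c}$ w.h.p.\ under $\P^{\ell,\ell}$, for some $c>0$.

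Fix a small $\vp>0$, and run the cluster exploration of Section \ref{sectrunc} with $1/u=(1-\vp)H$. The closed edges which have been examined form an arc immediately to the left of the current position. Under $\bP$, its length is dominated by a reflected walk which gains $\cG-1$ at each step and loses $2k-1$ at a gluing to the left with $k\le\ell^{1-\vp/2}$. The drift is $1/u-H(\ell^{1-\vp/2})<0$ and the variance is $O(\ell^{1-\vp/2})$. So the arc has length $o(\ell)$ in probability during $O(\ell)$ steps. The exploration can stop before finding $f_*$ only if this arc is the whole boundary. By Lemma \ref{lemcyl}, it therefore finds $f_*$ w.h.p.

We bound the number of edges of the open path so obtained. Let $\tau$ be the number of steps of a $u$-excursion on the line in which all faces count as small. Compare it with the excursion for $r=\ell^{1-2\vp}$, whose mean number of steps satisfies $G(u)\le H^2$ by Lemma \ref{lemG} and monotonicity in $u$. The two agree unless the latter finds a big face. Thus
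$$\bP(\tau>i)\le\frac{G(u)}i+G(u)\,\nu((r,\infty)).$$
An earlier step is an ancestor of step $n$ only if its excursion is still running at step $n$. So, for $n=O(\ell)$, the mean number of ancestors of step $n$ is at most $\sum_{i\le n}\bP(\tau>i)\le\ell^{2\vp+o(1)}$. By \eqref{density}, an exploration which finds $f_*$ at step $n$ has weight $\nu(-P_{n-1}-\ell)/h_\ell(\ell)\le C/\ell$ relative to the free law of its first $n-1$ steps. Summing over $n=O(\ell)$ shows that w.h.p.\ the open path has at most $\ell^{3\vp}$ edges.

Since $\beta\le1$, each of these edges has length at most $e^{-1/u}=\ell^{-(1-\vp)p_{\mathbf q}+o(1)}$. Taking $\vp$ small gives the desired bound.
\end{proof}

\section{Discussion}\label{secdiscussion}
It is conjectured in \cite{Kam} that the whole matrix of distances between large faces converges to a metric on the $\mathrm{CLE}_4$. We have not proved this convergence. By \eqref{univ}, however, the rescaled matrices of all universal length distributions have the same subsequential limits, so the conjecture for one of them implies it for all.

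Two questions on the lengths remain. We do not characterize universality among all distributions which violate \eqref{doubling}: Theorem \ref{ththreshold} settles it only for the logarithmic family. And when $F(t)\sim t^\alpha$ with $\alpha\ne1$, we determine $\chi_\ell$ only up to constant factors.

\end{document}
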